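# Coherence time and energy transfer in flexural wave turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two properties of the nonlinear time $T_{NL}$ measured in turbulent elastic plates have remained unexplained. It is affine in the wavenumber $k$, whereas dimensional analysis gives $k^2$, and it is still much shorter than the dissipative time $T_d$ where the cascade ends. We derive both properties from the kinetic equation of an infinite plate. For isotropic spectra with a single maximum we compute the two leading terms of $1/T_{NL}$, with a uniform bound on the remainder. This yields the affine law with an explicit slope, a positive offset and no adjustable parameter. $T_{NL}$ is a dephasing time, set by the stress of the long waves. Energy transfer is slower by a factor of order $k\ell$ at least, where $\ell$ is a length attached to these waves. The cascade therefore dies out once $T_d/T_{NL}$ is small compared to $k\ell$, rather than to 1. In a rectangular plate, the sum over broadened resonances stays close to the continuous integral well after discrete peaks appear. Neither the early cutoff nor the peaks imply a frozen cascade.

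## I. Introduction

Random dispersive waves that interact weakly exchange energy through resonances and build a cascade from the forcing scale to the dissipative scales. The weak turbulence theory (WTT) describes this cascade by a kinetic equation [1,2]. The range of the cascade is usually identified by the ordering
$$T\ll T_{NL}\ll T_d \tag{1}$$
of the wave period, a nonlinear time and the dissipative time. In experiments, $T_{NL}$ is obtained as the coherence time of a wave and is then read as the time needed to transfer its energy. This article computes the first of these times for flexural waves in a thin plate and shows that the second is much longer.

The kinetic equation of the plate and its Kolmogorov-Zakharov (KZ) spectrum are due to Düring, Josserand and Rica [3,4]. On this spectrum, the usual dimensional estimate [5] is $T_{NL}\propto k^2P^{-2/3}$, where $P$ is the energy flux. Miquel and Mordant [6] measured the coherence time and found instead
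$$T_{NL}=A_0P^{-1/2}+A_1\,k\,P^{-2/3}. \tag{2}$$
They also saw the spectrum fall off while $T_{NL}$ was still well below $T_d$. They attributed this to a freezing of the cascade by the discreteness of the modes. Later work showed that damping accounts for the shape of the measured spectra [7,8]. However, the simulations of Miquel, Alexakis and Mordant [8] found the early cutoff again, detected no influence of the plate size, and left its origin open.

The closest theoretical work is that of Kokovin and Burmistrov [9,10] on the damping of flexural phonons. It concerns thermal equilibrium, and we claim no new exponent for that case. Israeli and Falkovich [11] studied wave damping that is nonlocal because of the shortest waves of a thermal bath. To our knowledge, neither the affine law nor the early cutoff has been derived.

We start from the Föppl-von Kármán equations
$$\partial_t^2\zeta=-c^2\nabla^4\zeta+\{\zeta,\chi\},\qquad \nabla^4\chi=-\tfrac{Y}{2}\{\zeta,\zeta\}. \tag{3}$$
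Here $\{\zeta,\chi\}=\zeta_{xx}\chi_{yy}+\zeta_{yy}\chi_{xx}-2\zeta_{xy}\chi_{xy}$, and $Y$ is the Young modulus divided by the density. Linear waves obey $\omega=ck^2$. The cubic force on the mode $\mathbf k=\mathbf k_1+\mathbf k_2+\mathbf k_3$ is $-\frac Y6\int W\zeta_1\zeta_2\zeta_3\,d^2k_2d^2k_3/(2\pi)^4$, with
$$W=V_1+V_2+V_3,\qquad V_1=\frac{|\mathbf k\times\mathbf k_1|^2|\mathbf k_2\times\mathbf k_3|^2}{|\mathbf k_2+\mathbf k_3|^4}, \tag{4}$$
and $V_2,V_3$ obtained by cyclic permutation.

Let $e(k)$ be the velocity spectrum, normalized so that the energy per unit mass is $\int e\,d^2k/(2\pi)^2$. The kinetic equation [3,4] reads $\partial_te=\mathcal S_k$, with
$$\mathcal S_k=\frac{Gk^2}{3}\int\frac{W^2B}{(kk_1k_2k_3)^4}\,d\mu,\qquad G=\frac{Y^2}{256\pi^3c^7}, \tag{5}$$
$$\begin{aligned}B&=k^2e_1e_2e_3-e_k\,(s_1k_1^2e_2e_3+s_2k_2^2e_1e_3+s_3k_3^2e_1e_2),\\ d\mu&=\delta(\Delta)\,d^2k_2\,d^2k_3,\qquad \Delta=k^2-s_1k_1^2-s_2k_2^2-s_3k_3^2 .\end{aligned} \tag{6}$$
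Integration over $\mu$ includes a sum over the signs $s_i=\pm1$, so both the $2\leftrightarrow2$ and the $3\leftrightarrow1$ processes are kept. The value of $G$ can be checked on the gain term. This term is half the spectral density of the cubic force for Gaussian waves, namely $\frac{\pi Y^2}{48(2\pi)^4c}\int W^2\prod_i(e_i/\omega_i^2)\,d\mu$.

The WTT is taken as the starting point and is not itself proved here. Within it, we control the error at every step and assume neither locality nor a power law. Section II establishes the law of $T_{NL}$, Eqs. (17)–(19), and a bound on the energy flux, Eq. (22). Section III draws the consequences for the scale separation and for finite size effects.

## II. Description of the quartet analysis

### A. Definition of the nonlinear time

As in [6], $T_{NL}$ is the integral over positive lags of the modulus of the normalized time correlation of a mode. In the WTT the gain term of Eq. (5) acts on the mode as a noise, and the loss term $-2\Gamma_ke_k$ acts as a friction. The correlation then decays as $e^{-\Gamma_k\tau}$ [1,2]. (Ref. [12] proves this for a lattice Schrödinger equation at equilibrium.) The three loss terms contribute equally. With $f(p)=e(p)/p^4$, we have
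$$\frac1{T_{NL}}=\Gamma_k=\frac{G}{2k^2}\int \frac{s_1W^2}{k_1^2}\,f_2f_3\,d\mu . \tag{7}$$
Linear damping adds $1/(2T_d)$ to the observed decay rate and is not counted in $\Gamma_k$.

We assume that $e$ is isotropic, that it rises to a single maximum $e_m$ and does not increase beyond it, and that $e(p)=O(p)$ at the origin. Plateaus and jumps are allowed. Three functionals of the spectrum will appear:
$$\begin{aligned}I&=\int_{-\infty}^{\infty}u^4\Big[\int_{-\infty}^{\infty}f\big(\sqrt{a^2+u^2}\big)\,da\Big]^2du,\\ J(k)&=\int_0^ke(p)^2\frac{dp}{p},\qquad \hat e_k=\sup_p\,e(p)\min(1,p/k)^{1/4}.\end{aligned} \tag{8}$$
The ratio $\ell=I/e_m^2$ is a length. For a broad spectrum it is of the order of the wavelength of the maximum. One has $\hat e_k\le e_m$, and $\hat e_k\to0$ at large $k$ if the spectrum tends to zero. Throughout this section, $\lesssim$ and $O(\cdot)$ hide purely numerical constants, which do not depend on the spectrum.

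### B. The family of resonant quartets

We need one bound on the coupling and one on the number of resonances.

The vectors $\mathbf k$ and $\mathbf k_1$ have the same component $w$ normal to $\mathbf k_2+\mathbf k_3$. The normal components of $\mathbf k_2$ and $\mathbf k_3$ are $\pm u$. Hence $V_1=w^2u^2\le\min(k,k_1)^2\min(k_2,k_3)^2$, and likewise for $V_2$ and $V_3$. If $k_{\min}$ is the smallest of the four wavenumbers and $k_{\rm sec}$ the second largest, then
$$0\le W\le3\,k_{\min}^2k_{\rm sec}^2 . \tag{9}$$

At fixed $\mathbf k$, we sort the quartets into classes $(m_1,m_2)$, where $m_1\le m_2$ are of the form $2^nk$ with $n\in\mathbb Z$. In such a class the smallest of $k_1,k_2,k_3$ lies in $(m_1/2,m_1]$ and the middle one lies in $(m_2/2,m_2]$. Call the corresponding vectors $\mathbf p$ and $\mathbf p'$. Take them as integration variables, and integrate first over $\mathbf p'$ at fixed $\mathbf Q=\mathbf k-\mathbf p$.

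If the two waves other than $\mathbf p$ have opposite signs, $\Delta$ is affine in $\mathbf p'$ with a gradient of modulus $2Q$. The integral of $\delta(\Delta)$ over the disc $p'\le m_2$ is then at most $m_2/Q$. If they have the same sign, $\Delta=\pm2|\mathbf p'-\mathbf Q/2|^2+\text{const}$. The integral is one quarter of the angle of the resonant arc inside the disc, so it is at most $\pi m_2/Q$. Integrating $1/Q$ over $p\le m_1$ gives
$$\mu(m_1,m_2)\lesssim\frac{m_1^2\,m_2}{\max(k,m_1)} . \tag{10}$$

### C. Contributions of the classes

We choose units in which $k=1$ and write $\hat e=\hat e_k$. A contribution to the integral (7) is called negligible if it is $O(\hat e^2)$. The modulus of the integrand is $W^2k_1^2e_2e_3/(k_1k_2k_3)^4$, and $e_2e_3\lesssim\hat e^2\max(1,m_1^{-1/2})$.

Suppose first that $m_2\ge1/2$. The largest wavenumber is at most $4m_2$, and Eq. (9) gives $W\lesssim\min(1,m_1)^2m_2^2$. By Eq. (10), the class contributes at most a constant times $\hat e^2\min(m_1^{3/2},m_1^{-3})/m_2$. The sum over these classes converges geometrically, so it is negligible.

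Suppose now that $m_2\le1/4$. The largest of $k_1,k_2,k_3$ lies in $[1/2,3/2]$, and $W\le3m_1^2$. The class contributes at most a constant times
$$\hat e^2\,k_1^2\,m_1^{3/2}/m_2^3 . \tag{11}$$
The sum of $m_1^{3/2}/m_2$ over $m_1\le m_2\le1/4$ converges. Therefore *any term smaller than $\hat e^2m_1^{3/2}/m_2^3$ by a factor $m_2^2$ is negligible*. We use this rule repeatedly. It first removes the quartets with $k_1\le m_2$.

Only the region $k_2,k_3\le1/4$ remains. There, two long waves scatter $\mathbf k$ into a nearby wave $\mathbf k_1$. The resonance imposes $s_1=+1$ and $k_1^2=1+O(m_2^2)$. Moreover $V_1\le m_1^2$ and $V_2,V_3\le m_1^2m_2^2$. By the same rule, we may replace $W^2/k_1^2$ by $V_1^2=w^4u^4$.

### D. Extraction of the leading terms

Let $\mathbf q=\mathbf k_2+\mathbf k_3$. Let $\mathbf n$ be the unit normal to $\mathbf q$ with $\mathbf n\cdot\mathbf k>0$, and let $\mathbf n'$ be its image by a quarter turn. We write
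$$\mathbf k_2=a\mathbf n'+u\mathbf n,\qquad \mathbf k_3=b\mathbf n'-u\mathbf n,\qquad \mathbf k=\kappa\mathbf n'+w\mathbf n, \tag{12}$$
where $q=a+b$ may have either sign and $w=\sqrt{1-\kappa^2}$. Then $d^2k_2d^2k_3=|q|\,da\,db\,du\,d\kappa/w$ and $\Delta=2\kappa q-q^2-s_2k_2^2-s_3k_3^2$. Integrating over $\kappa$ gives exactly
$$d\mu=\frac{da\,db\,du}{2w},\qquad \kappa=\frac q2+\frac{s_2k_2^2+s_3k_3^2}{2q},\qquad|\kappa|<1 . \tag{13}$$

Set $\Phi(\kappa)=(1-\kappa^2)^{3/2}$ for $|\kappa|<1$ and $\Phi=0$ otherwise. The integrand of Eq. (7) has become $u^4f_2f_3\Phi/2$.

In the variables $(a,b,u)$, a class has volume $\lesssim m_1^2m_2$, and $u^4f_2f_3\lesssim e_2e_3/m_2^4$. The rule of Sec. II C thus applies in these variables too. The same two bounds show that the part of $I=\int u^4f_2f_3\,da\,db\,du$ with $\max(k_2,k_3)>1/4$ is negligible. Hence
$$\frac{\Gamma_k}{G}=I-\frac14\sum_{s_2,s_3}Z_{s_2s_3}+O(\hat e^2),\qquad Z_{s_2s_3}=\int_{k_2,k_3\le1/4}u^4f_2f_3\,[1-\Phi(\kappa)]\,da\,db\,du . \tag{14}$$

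To evaluate $Z$ we use $1-\Phi\le\min(1,3\kappa^2/2)$ and $|\Phi'|\le3|\kappa|$. If $s_2=-s_3$, Eq. (13) gives $\kappa=a$ or $\kappa=b$. Then $1-\Phi\lesssim m_2^2$, and $Z$ is negligible.

If $s_2=s_3=s$, put $a=q/2+z$, $b=q/2-z$ and $r^2=z^2+u^2$. The Jacobian is 1, and
$$\kappa=\frac{s\,r^2}{q}+\frac{2+s}{4}\,q . \tag{15}$$
For $|q|>r$ we have $|\kappa|\le2|q|\le4m_2$, so this region is negligible. For $|q|\le r$, both $k_2$ and $k_3$ lie in $[r/2,3r/2]$. The part with $r\ge1/6$ has a bounded volume and an integrand $O(\hat e^2)$, so it is negligible too. For $r<1/6$ the constraint $k_2,k_3\le1/4$ holds automatically, and we make three replacements.

(i) We replace $\kappa$ by $sr^2/q$. Both values are at most $2r^2/|q|$ in modulus, and they differ by less than $|q|$. So $\Phi$ changes by at most $6r^2$, which is negligible by the rule.

(ii) We replace $f_2f_3$ by $f(r)^2$. Consider an annulus $\rho\le r\le2\rho$. Since $e$ has a single maximum, the supremum and the total variation of $f$ on $[\rho/2,3\rho]$ are both $\lesssim\hat e\rho^{-17/4}$. The functions $f_2$ and $f_3$ are translates of $f(r)$ by $\pm q/2$ along $z$. On the annulus, this gives
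$$\int u^4\,|f_2f_3-f(r)^2|\,dz\,du\lesssim\hat e^2|q|\,\rho^{-7/2}.$$
Multiplying by $\min(1,\rho^4/q^2)$ and integrating over $|q|\le2\rho$ gives $\hat e^2\rho^{1/2}\ln(1/\rho)$, up to a constant. This is summable over dyadic values of $\rho$.

(iii) We extend the integral over $q$ to the whole line. The added part is $\lesssim\int r^7f(r)^2\,r\,dr=\int_0^{1/6}e^2dr\lesssim\hat e^2$.

The remaining integral over $q$ is elementary. With $x=r^2/|q|$ and one integration by parts,
$$\int_{-\infty}^{\infty}\big[1-\Phi(r^2/q)\big]dq=2r^2\int_0^\infty\frac{1-\Phi(x)}{x^2}dx=6r^2\int_0^1\sqrt{1-x^2}\,dx=\frac{3\pi}{2}r^2 . \tag{16}$$
The angular integral of $u^4$ is $3\pi r^4/4$, and $J(1)-J(1/6)$ is negligible. Therefore $Z_{++}$ and $Z_{--}$ both equal $\frac{9\pi^2}{8}J(1)+O(\hat e^2)$.

### E. Value of the nonlinear time

Inserting this in Eq. (14) and restoring the units, we obtain for every $k$
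$$\boxed{\ \frac1{T_{NL}(k)}=\frac{Y^2}{256\pi^3c^7}\left[\frac Ik-\frac{9\pi^2}{16}\frac{J(k)}{k^2}+O\!\Big(\frac{\hat e_k^2}{k^2}\Big)\right].\ } \tag{17}$$

The first term dominates as soon as $k\ell\gg1$. To see this, keep in $I$ only the points where $k_2$ and $k_3$ lie in the same octave $(m/2,m]$. This gives $I\gtrsim\sum_m(\inf e)^2/m$. The octaves below $1/\ell$ thus satisfy $\sum(\inf e)^2\lesssim I/\ell=e_m^2$. The total variation of $e^2$ is at most $2e_m^2$, so the same bound holds for $\sum(\sup e)^2$. It follows that $J(k)\lesssim e_m^2\ln k\ell$ for $k\ell\ge2$. For large $k\ell$, uniformly in the spectrum,
$$T_{NL}(k)=\frac{k}{G\ell e_m^2}\Big[1+O\Big(\frac{\ln k\ell}{k\ell}\Big)\Big]. \tag{18}$$
This formula holds inside the inertial range as well as beyond it.

If $J(\infty)$ is finite, as it is for any spectrum of finite energy, then $\hat e_k\to0$. Inverting Eq. (17) at large $k$ gives
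$$\boxed{\ T_{NL}(k)=\frac{256\pi^3c^7}{Y^2I}\,\big[k+k_s+o(1)\big],\qquad k_s=\frac{9\pi^2}{16}\frac{J(\infty)}{I}>0 .\ } \tag{19}$$

### F. Bound on the energy flux

We now assume that the total energy is finite. Let $\Pi(p)=\int_{k>p}\mathcal S_k\,d^2k/(2\pi)^2$ be the energy flux, and let $\bar\Pi(K)$ be its average over $4K^2<p^2<16K^2$. Then $\bar\Pi=\int\varphi(k^2)\mathcal S_k\,d^2k/(2\pi)^2$, where $\varphi$ rises linearly from 0 to 1 on that interval and is constant outside it. Symmetrizing over the four waves gives
$$\bar\Pi=\frac G{12}\int\frac{d^2k}{(2\pi)^2}\int\frac{W^2XB}{(kk_1k_2k_3)^4}\,d\mu,\qquad X=\psi(k^2)-\sum_is_i\psi(k_i^2). \tag{20}$$
We have used $\Delta=0$ to choose $\psi(y)=y[\varphi(y)-1]$. This function satisfies $\psi(0)=0$, $|\psi|\lesssim K^2$ and $|\psi'|\lesssim1$. Three observations bound the integrand.

First, $X$ vanishes unless the largest wavenumber $M$ exceeds $2K$. By the resonance condition, the second largest is at least $M/\sqrt3$, which then exceeds $K$.

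Second, each term of $B$ contains the spectrum at one of the two largest wavenumbers. By the symmetry of $d^2k\,d\mu$, we may call that wave $\mathbf k$. This replaces $|B|$ by a constant times $k^2e_m^2e_k$, with $k>K$. The labels $m_1\le m_2\le k$ now refer to the two smallest wavenumbers of the quartet.

Third, $|X|\lesssim\min(m_2,K)^2$. The bound $K^2$ is immediate. If the two largest wavenumbers enter $\Delta$ with opposite signs, their squares differ by at most $2m_2^2$, so $|X|\lesssim m_2^2$. If they enter with the same sign, the resonance forces all four wavenumbers to be equal, and $X=0$.

Equation (9) gives $W^2/(kk_1k_2k_3)^4\lesssim(km_2)^{-4}$. With Eq. (10), the integral over $\mu$ is at most a constant times
$$\frac{e_m^2e_k}{k^3}\sum_{m_1\le m_2}\frac{m_1^2\min(m_2,K)^2}{m_2^3}\lesssim e_m^2e_k\frac{K}{k^3}. \tag{21}$$
There is therefore a numerical constant $C$ such that
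$$\boxed{\ |\bar\Pi(K)|\le C\,\frac{Ge_m^2}{K^2}\,\mathcal E(K),\qquad \mathcal E(K)=\int_{k>K}\Big(\frac Kk\Big)^3e(k)\frac{d^2k}{(2\pi)^2}.\ } \tag{22}$$
The quantity $\mathcal E(K)$ is the energy stored just above $K$. The length $\ell$ does not appear in this bound. The scattering by long waves, which dominates $\Gamma_k$, is suppressed in the flux by the factor $X$.

## III. Discussion

### A. The law of the nonlinear time

Equation (19) has the form measured in [6]: it is affine in $k$, with a positive offset. Its slope can be expressed through the equal-time correlation $\mathcal R(x)=\langle\partial_x\zeta(0,0)\,\partial_x\zeta(x,0)\rangle$. Parseval's identity gives $\int\mathcal R^2dx=I/(8\pi^3c^4)$, so that
$$T_{NL}\simeq\frac{32\,c^3\,(k+k_s)}{Y^2\int_{-\infty}^{\infty}\mathcal R(x)^2dx}. \tag{23}$$
Snapshots of the deformation thus determine the coherence time without any adjustable parameter.

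The integral $I$ can be computed for a spectrum equal to $e_m$ above $k_0$ and to zero below. For $u>0$, the inner integral in Eq. (8) is $e_m(\theta-\sin\theta\cos\theta)/u^3$, where $\sin\theta=\min(1,u/k_0)$. An integration by parts gives
$$I=\frac{8e_m^2}{k_0}\int_0^{\pi/2}(\theta-\sin\theta\cos\theta)\sin\theta\,d\theta=\frac{16\,e_m^2}{3k_0},\qquad T_{NL}\simeq\frac{48\pi^3c^7}{Y^2e_m^2}\,k_0\,k . \tag{24}$$

The KZ spectrum is $e\propto P^{1/3}\ln^{1/3}(k^*/k)$ for $k_0<k<k^*$ [3]. By monotone convergence, its length $\ell$ tends to the same value $16/(3k_0)$ as $k^*/k_0\to\infty$. For $k\gg k_0$, it follows that
$$T_{NL}\propto k_0\,k\,P^{-2/3}\ln^{-2/3}(k^*/k_0). \tag{25}$$
Up to logarithms, the dimensional estimate is too long by a factor $k/k_0$, and Eq. (25) has both exponents of the second term of Eq. (2).

The agreement in $P$ calls for caution. The measured spectra grow faster than $P^{1/3}$ [8], and the longest waves become strongly nonlinear at high forcing [13]. We also do not obtain the exponent $-1/2$ of the offset. It would require $k_s\propto P^{1/6}$, whereas on the KZ spectrum $k_s$ grows only as $k_0\ln(k^*/k_0)$. No fit to the data has been attempted.

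### B. Time scale separation and end of the cascade

The time needed to transfer the energy stored near $K$ is $T_E=\mathcal E/|\bar\Pi|$. For $K\ell\gg1$, Eqs. (18) and (22) give
$$T_E(K)\ge\frac{K^2}{CGe_m^2},\qquad \frac{T_E}{T_{NL}}\gtrsim K\ell . \tag{26}$$
Up to logarithms, the KZ spectrum has $\mathcal E\sim K^2e_m$ and $P\sim Ge_m^3$. The power of $K\ell$ therefore cannot be improved.

Consider any stationary state with a spectrum as in Sec. II A, and assume that $T_d(k)$ does not increase with $k$. Above the forcing, $\mathcal S_k=e/T_d$. The flux $\Pi$ is then nonincreasing, so $\Pi(4K)\le\bar\Pi(K)$. Moreover $\Pi(K)\ge\mathcal E(K)/T_d(K)$. Dividing these two inequalities gives
$$\boxed{\ \frac{\Pi(4K)}{\Pi(K)}\le\frac{CGe_m^2\,T_d(K)}{K^2}\lesssim\frac1{K\ell}\,\frac{T_d(K)}{T_{NL}(K)}.\ } \tag{27}$$
If $T_d/T_{NL}\ll K\ell$, almost all of the flux is lost within two octaves. This happens even when $T_d/T_{NL}$ is large, and it happens in an infinite plate. The ordering (1) is therefore not sufficient for a cascade, which requires the stronger condition
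$$T_d\gtrsim k\ell\;T_{NL}. \tag{28}$$

The measured damping behaves as $1/T_d\simeq\nu k^2$ at large $k$ [6]. For this law, set $k_E=(CGe_m^2/\nu)^{1/4}$ and suppose that it lies above the forcing. The first bound in Eq. (27) equals $(k_E/K)^4$. Iterating it gives
$$\Pi(4^nk_E)\le16^{-n(n-1)}\,\Pi(k_E).$$
For $e_m\propto P^{1/3}$ one finds $k_E\propto P^{1/6}$, which is the scaling of the cutoff quoted in [6].

By Eq. (18), the equality $T_{NL}=T_d$ is reached only at $k_d\simeq k_E(k_E\ell/C)^{1/3}$. The fraction of the flux that reaches $k_d$ thus tends to zero as $k_E\ell$ grows. In the WTT, a long cascade necessarily ends while $T_{NL}\ll T_d$, which is the behavior seen in [6,8]. We have not evaluated $C$, so Eq. (27) does not give the numerical position of the cutoff in a particular plate.

### C. Finite size effects and frozen turbulence

In [6], discrete peaks appear along an axis of a plate of width $L$ when $T_{NL}$ exceeds $L/(\pi ck)$. Equation (19) turns this criterion into a prediction for the crossover wavenumber:
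$$k_c(k_c+k_s)\simeq\frac{GIL}{\pi c}. \tag{29}$$
This use of the infinite-plate law supposes that the stress is renewed between two passages of a wave packet.

The peaks show that a wave keeps its phase over a round trip. Whether enough resonances remain is a separate question [14], which involves the spacing of the quartet mismatches rather than that of the modes [10]. For the Schrödinger equation, Deng and Hani [15] showed that quasi-resonant sums approach the kinetic integral for times up to $L^{2-\delta}$. Faou, Germain and Hani [16] found a logarithmic excess of exact resonances on the square torus. We now apply the same classical counting method to both families of plate quartets.

Take wavevectors on the lattice $(\pi/L)\mathbb Z\times(\pi/L')\mathbb Z$. Let $N=kL/\pi\to\infty$, with $L'/L$ and the direction of $\mathbf k$ fixed, and use units in which $k=c=1$. Following the model of broadened modes of [6], replace $\delta(\Delta)$ by a normalized Lorentzian of width $\eta\sim1/T_{NL}$. We show that the lattice sum of a test function $F(\mathbf k_2,\mathbf k_3)$ against this Lorentzian, times the cell volume, tends to $\int F\,d\mu$. In physical units, a sufficient condition is
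$$\frac1\omega\ll T_{NL}\ll\frac{L^2}{c\ln N}. \tag{30}$$

Two of the three signs are equal, say $s_2=s_3=s$. In the four components of $\mathbf k_2\pm\mathbf k_3$, $\Delta$ is a sum of four one-variable quadratics. Their leading coefficients are $-(s_1+s/2)$ or $-s/2$, and never vanish. These variables run over four shifted copies of a rectangular lattice.

Take for $F$ a product of smooth, compactly supported functions of the four variables. Up to a constant, the sum over one copy is $\int e^{-\eta|t|}\Theta_1\Theta_2\Theta_3\Theta_4\,dt$. Apart from a phase, each factor has the form
$$\Theta=\frac1N\sum_ng(n/N)\,e^{2\pi j(\alpha n^2+\xi n)},$$
where $\alpha=\lambda t/N^2$ and $\lambda$ is a nonzero constant.

By Dirichlet's theorem, $\alpha=l/d+\beta$ with $l,d$ coprime, $1\le d\le N$ and $|\beta|\le1/(dN)$. Weyl's bound for smooth sums (Lemma 3.18 of [17]) states that, uniformly in $\xi$,
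$$|\Theta|^2\le\frac{C_g}{d\,(1+N^2|\beta|)} .$$
For $l=0$ this gives $|\Theta|^4\lesssim(1+|t|)^{-2}$. For $l\ne0$ we have $|t|\gtrsim N^2|l|/d$, and the integral of $|\Theta|^4$ over the corresponding interval is $\lesssim d^{-2}$. With constants that now depend on $F$ and $L'/L$, and some $\lambda'>0$,
$$\int_{|t|>t_0}e^{-\eta|t|}|\Theta|^4dt\lesssim\frac1{t_0}+\sum_{d\le N}\frac1{d^2}\sum_{l\ge1}e^{-\lambda'\eta N^2l/d}\lesssim\frac1{t_0}+\frac{\ln N}{\eta N^2}. \tag{31}$$
Hölder's inequality extends this bound to the product of the four factors.

On $|t|\le t_0$, the $\Theta_i$ are Riemann sums that converge uniformly, and $e^{-\eta|t|}\to1$. The limiting product is $O(t^{-2})$ by stationary phase, and its time integral reproduces $\delta(\Delta)$. Letting $N\to\infty$ under condition (30), and then $t_0\to\infty$, proves the claim for products.

The measures involved are positive. The convergence thus extends to any bounded, compactly supported $F$ that is continuous $\mu$-almost everywhere. This covers the collision integrand restricted to quartets whose wavenumbers are within a fixed factor of $k$.

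The upper limit in Eq. (30) exceeds the threshold $L/(\pi ck)$ for peaks by a factor of order $N/\ln N$, for any fixed aspect ratio. Between these two values, the broadened model has resolved peaks while its local transfer keeps the continuous value. The crossover at $k_c$ is therefore not in itself a transition to frozen turbulence.

### D. Origin of the width of the dispersion relation

A scattering argument explains Eq. (17) and checks its two coefficients. None of the results above relies on it.

A stress $\sigma_{xx}=\chi_{yy}$ shifts the frequency of a short wave travelling along $x$ by $\sigma_{xx}/2c$, whatever its wavenumber. The wave crosses the stress pattern at the speed $2ck$. Its phase thus diffuses at a rate proportional to $1/k$, while its wavenumber hardly changes. This is the classical loss of coherence in a random medium [18]. It plays a role similar to that of sweeping in hydrodynamic turbulence [19].

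Let $\Sigma(q,\Omega)$ be the space-time spectrum of $\nabla^2\chi$, and let $\theta$ be the angle between $\mathbf q$ and $\mathbf k$. The Born approximation, combined with Eq. (16), gives
$$\begin{aligned}\Gamma_k&\simeq\frac1{8c^2}\int\frac{d^2q}{(2\pi)^2}\sin^4\theta\;\Sigma(q,2ckq\cos\theta)\\&\simeq\frac1{16c^3k}\left[\int_{\mathbb R^2}\frac{dq\,d\Omega}{(2\pi)^2}\Sigma(|q|,\Omega)-\frac3{8ck}\int\frac{d\Omega}{2\pi}|\Omega|\,\Sigma(0,\Omega)\right].\end{aligned} \tag{32}$$
For Gaussian waves,
$$\Sigma=\frac{\pi Y^2}{4c^4}\sum_{s_2,s_3}\int\frac{d^2k_2}{(2\pi)^2}\,u^4f_2f_3\,\delta(\Omega-s_2\omega_2-s_3\omega_3).$$
The two integrals in Eq. (32) are then $Y^2I/(16\pi^3c^4)$ and $3Y^2J(\infty)/(32\pi c^3)$. Both terms of Eq. (17) are recovered.

The offset comes from nearly uniform stress oscillations whose phase velocity exceeds $2ck$, so that they cannot scatter the wave. Equation (32) does not require Gaussian long waves. This suggests that the affine law survives when they are strongly nonlinear, but we have not estimated the error of the approximation in that case.

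## IV. Conclusion

We have computed the coherence time of short flexural waves from the kinetic equation, keeping all four-wave processes and bounding the remainder uniformly in the spectrum. It is asymptotically affine in the wavenumber, as measured, and its slope and offset are explicit integrals of the spectrum. It is controlled by the long waves, and energy transfer is slower by a factor of order $k\ell$ at least. A long damped cascade must therefore end while $T_{NL}\ll T_d$, even in an infinite plate. In a model of broadened modes, discrete peaks also appear well before the resonances become too sparse. The two observations that suggested a frozen cascade are thus compatible with the continuous WTT. Equation (23) offers a direct test, since both of its sides can be obtained from the same profilometry record.

## References

[1] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

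[2] S. Nazarenko, *Wave Turbulence* (Springer, 2011).

[3] G. Düring, C. Josserand and S. Rica, Phys. Rev. Lett. **97**, 025503 (2006).

[4] G. Düring, C. Josserand and S. Rica, Physica D **347**, 42 (2017).

[5] A. C. Newell, S. Nazarenko and L. Biven, Physica D **152–153**, 520 (2001).

[6] B. Miquel and N. Mordant, Phys. Rev. E **84**, 066607 (2011); arXiv:1112.1331.

[7] T. Humbert, O. Cadot, G. Düring, C. Josserand, S. Rica and C. Touzé, EPL **102**, 30002 (2013).

[8] B. Miquel, A. Alexakis and N. Mordant, Phys. Rev. E **89**, 062925 (2014).

[9] A. D. Kokovin and I. S. Burmistrov, arXiv:2312.04138.

[10] A. D. Kokovin and I. S. Burmistrov, arXiv:2312.04139.

[11] B. Y. Israeli and G. Falkovich, arXiv:2609.19432.

[12] J. Lukkarinen and H. Spohn, Invent. Math. **183**, 79 (2011).

[13] N. Mordant and B. Miquel, arXiv:1710.00662.

[14] V. S. L'vov and S. Nazarenko, Phys. Rev. E **82**, 056322 (2010).

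[15] Y. Deng and Z. Hani, Forum Math. Pi **9**, e6 (2021).

[16] E. Faou, P. Germain and Z. Hani, J. Amer. Math. Soc. **29**, 915 (2016).

[17] J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).

[18] A. Ishimaru, *Wave Propagation and Scattering in Random Media* (Academic Press, 1978).

[19] R. H. Kraichnan, Phys. Fluids **7**, 1723 (1964).
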